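\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ek}{\varepsilon_\kappa}
\newcommand{\en}{\varepsilon_\nu}

\title[The viscous magneto-geostrophic equation]
{A short proof of existence and uniqueness in $L^3$ for the viscous
magneto-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedlander and Suen proved that the viscous, non-diffusive
magneto-geostrophic equation has a unique global weak solution for every
mean zero datum in $L^3(\T^3)$. We give a short proof. Solutions are
obtained by freezing the velocity on small time intervals. Uniqueness,
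among all distributional solutions bounded in $L^3$, follows from one
linear Gronwall inequality in $H^{-1}$, and continuity in time follows from
uniqueness. No flow of a non-Lipschitz field, Osgood lemma, Besov space or
transport distance is used. We also give brief proofs of their theorems on
Sobolev regularity, positive diffusivity and vanishing diffusivity.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic field of the Earth is sustained by convection in its rotating,
electrically conducting core. Moffatt and Loper \cite{ML} simplified the
governing equations by discarding the terms that carry the Rossby number
and the magnetic Reynolds number. The velocity $u$ then depends linearly on
the temperature $\theta$, and what remains is the
\emph{magneto-geostrophic} (MG) equation
\begin{equation}\label{MG}
\partial_t\theta+u\cdot\nabla\theta=\ek\Delta\theta,\qquad
u=M[\theta],\qquad \theta(0)=\theta_0,
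\end{equation}
posed here on $\T^3=(\R/2\pi\Z)^3$. With $b=k_2^2+\en|k|^4$, the symbol of
$M$ is
\begin{equation}\label{symbol}
\widehat M(k)=\frac{1}{N^4|k|^2k_3^2+b^2}
\begin{pmatrix}
N^4k_2k_3|k|^2-N^2k_1k_3\,b\\
-N^4k_1k_3|k|^2-N^2k_2k_3\,b\\
N^2(k_1^2+k_2^2)\,b
\end{pmatrix}
\end{equation}
if $k_3\ne0$, and $\widehat M(k)=0$ if $k_3=0$. The parameters are the
inverse Elsasser number $N^2$, the viscosity $\en>0$ and the thermal
diffusivity $\ek\ge0$. The symbol is real, even and orthogonal to $k$, so
$u$ is real and divergence free.

The main theorem of Friedlander and Suen \cite[Theorem 2.1]{FS} gives
global existence and uniqueness for $\ek=0$ and $\theta_0\in L^3$. The
difficulty is that the velocity lies in $W^{2,3}$ and need not be
Lipschitz. Their existence proof starts from global smooth solutions of the
nonlinear problem and passes to the limit in the flow maps by means of
log-Lipschitz bounds. Their uniqueness proof rests on a Besov space
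transport estimate with loss of regularity \cite[Theorem 3.28]{BCD}.

The same difficulty has since been met in the Stokes-transport system,
whose velocity also gains two derivatives. Cobb \cite{C} handles it by
estimates with loss of regularity. Mecherbet and Sueur \cite{MS} combine
log-Lipschitz flows, pointwise kernel bounds, the Wasserstein distance and
Osgood's lemma; see also Inversi \cite{I}. Related Lagrangian proofs for
planar equations are due to Crippa and Stefani \cite{CS} and to In, Kim,
Kim and Lee \cite{IKKL}. To reach all distributional solutions, a proof
that compares flows needs a further theorem, saying that every such
solution is carried by its flow.

We avoid these tools by returning to the energy method of Yudovich
\cite{Y}. Its $H^{-1}$ form is the closest precedent for our argument.
Azzam and Bedrossian \cite{AB} developed it for velocities that gain one
derivative, under $BMO$ hypotheses, and Leblond \cite{L} used negative
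Sobolev norms for Stokes-transport with bounded density. For \eqref{MG} the
method closes with an unbounded scalar, and it becomes linear. One of the
two terms in the energy identity is controlled by the $L^3$ norm through
H\"older's inequality. In the other, we replace $|\nabla u|$ by a constant
$\lambda$, at a cost that decays faster than every exponential in
$\lambda$. Letting $\lambda\to\infty$ gives uniqueness on an arbitrary time
interval in one step.

The other devices also have precedents. Exponential integrability of
$\nabla u$ enters the energy estimates of Constantin, Drivas and Elgindi
\cite{CDE} for the Euler equation. Freezing the velocity is Euler's polygon
method, and a time-stepping scheme of this kind is used in \cite{CS}.
Deducing strong continuity from reversibility is classical; compare
\cite[Chapter 3]{MB}. Our contribution is to show that these devices
suffice in the critical space $L^3$.

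Section 2 contains the statements and Section 3 the textbook facts that we
use. The main theorem is proved at the start of Section 4. The rest of the
paper is not needed for it, and recovers the other three theorems of
\cite{FS}. We do not revisit the instability example of
\cite[Section 7]{FS}.

\section{Main results}

Throughout, $\theta_0\in L^3(\T^3)$ has mean zero. The parameters $N$ and
$\en$ are fixed, and constants may depend on them. The main theorem is the
following; it contains \cite[Theorem 2.1]{FS}.

\begin{theorem}\label{main}
Let $\ek=0$. Then \eqref{MG} has a global weak solution with
\[
\theta\in BC([0,\infty);L^3),\qquad u\in BC([0,\infty);W^{2,3}),
\]
where $BC$ means bounded and continuous. For every $T>0$ it is the only
weak solution in $L^\infty(0,T;L^3)$. Moreover $\theta(t)\to\theta_0$
strongly in $L^3$ as $t\to0^+$, and
$\|\theta(t)\|_{L^q}=\|\theta_0\|_{L^q}$ for $t\ge0$ and $1\le q\le3$.
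\end{theorem}

The next three statements contain Theorems 2.2, 2.3 and 2.5 of \cite{FS}.

\begin{theorem}\label{reg}
If $\theta_0\in W^{s,3}$ with $s>0$, then the solution of
Theorem~\ref{main} satisfies $\theta(t)\in W^{s,3}$ for all $t\ge0$.
For $s=1$,
\begin{equation}\label{growth}
\|\nabla\theta(t)\|_{L^3}\le
\|\nabla\theta_0\|_{L^3}\exp\big(Ct\|\theta_0\|_{W^{1,3}}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{diff}
Let $\ek>0$. Then \eqref{MG} has a unique global mild solution
$\theta^{\ek}$. It belongs to $BC([0,\infty);L^3)$, is smooth for $t>0$,
and tends to zero in every Sobolev norm as $t\to\infty$. For $0\le s<1$ and
$3<p<\infty$,
\[
t^{\frac s2+\frac12-\frac3{2p}}\,\theta^{\ek}\in BC((0,\infty);W^{s,p}).
\]
\end{theorem}

\begin{theorem}\label{limit}
Let $\theta$ and $\theta^{\ek}$ be as above. As $\ek\to0$, for every
$t\ge0$,
\[
\|\theta^{\ek}(t)-\theta(t)\|_{L^3}\to0
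\qquad\text{and}\qquad
\ek\int_0^t\|\nabla\theta^{\ek}\|_{L^2}^2\,d\tau\to0 .
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 2.5]{FS} the first limit is weak and is taken along a
sequence, and the second requires $\nabla\theta_0\in L^2$.
\end{remark}

\section{Preliminaries}

Integrals without a domain are over $\T^3$. We write $H^{-1}$ for the
Hilbert space of mean zero distributions with norm
$\|f\|_{H^{-1}}=\|\nabla(-\Delta)^{-1}f\|_{L^2}$, so that
$\|\nabla\cdot F\|_{H^{-1}}\le\|F\|_{L^2}$. We use the following facts.

\begin{itemize}
\item[(a)] \emph{Sobolev.} $H^1\subset L^6$, $W^{2,3}\subset L^\infty$, and
$W^{1,q}\subset L^\infty$ for $q>3$.
\item[(b)] \emph{Rellich.} A closed ball of mean zero $L^3$ functions is
compact in $H^{-1}$. On such a ball, convergence in $H^{-1}$ is the same as
weak convergence in $L^3$.
\item[(c)] \emph{Radon--Riesz.} If $f_n\rightharpoonup f$ in $L^3$ and
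$\limsup\|f_n\|_{L^3}\le\|f\|_{L^3}$, then $f_n\to f$ in $L^3$.
\item[(d)] \emph{Mikhlin} \cite[Theorems 6.2.7 and 4.3.7]{G}. If
$m\in C^\infty(\R^3)$ and
$|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all
$\alpha$, then $(m(k))_{k\in\Z^3}$ is a bounded multiplier on $L^p(\T^3)$
for $1<p<\infty$.
\end{itemize}

For $\ek=0$, a \emph{weak solution} on $[0,T]$ is a function
$\theta\in L^\infty(0,T;L^3)$ such that
\[
\int_0^T\!\!\int\theta\,(\partial_t\zeta+M[\theta]\cdot\nabla\zeta)\,dx\,dt
+\int\theta_0\,\zeta(\cdot,0)\,dx=0
\qquad\text{for all }\zeta\in C_c^\infty(\T^3\times[0,T)).
\]
By Lemma~\ref{lemM} below, the flux $\theta M[\theta]$ lies in
$L^\infty(0,T;L^2)$. Hence, after modifying $\theta$ on a null set of
times, the definition is equivalent to the identity
\begin{equation}\label{weak}
\theta(t)=\theta_0-\int_0^t\nabla\cdot(\theta M[\theta])\,d\tau
\quad\text{in }H^{-1},\qquad 0\le t\le T.
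\end{equation}
We always take this representative. It is Lipschitz in time with values in
$H^{-1}$, so by (b) it is bounded and weakly continuous with values in
$L^3$.

\section{The non-diffusive case $\ek=0$}

Two lemmas record what we need to know about the velocity.

\begin{lemma}\label{lemM}
For mean zero $f$ and $1<p<\infty$,
\[
\|M[f]\|_{W^{2,p}}\le C_p\|f\|_{L^p},\qquad
\|M[f]\|_{L^\infty}\le C\|f\|_{L^3},\qquad
\|M[f]\|_{L^6}\le C\|f\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the rational function in \eqref{symbol}, multiplied by a smooth
function that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. The
numerators have degree at most $6$. The denominator has degree $8$ and is
at least $\en^2|\xi|^8$. Therefore
$|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-2-|\alpha|}$. Now $M[f]$
is obtained by applying the multiplier $m$ to
$f-\frac1{2\pi}\int_0^{2\pi}f\,dx_3$. So (d), applied to $\xi^\beta m$ with
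$|\beta|\le2$, gives the first bound, and (a) gives the second. By
Plancherel, $\|M[f]\|_{H^1}\le C\|f\|_{H^{-1}}$, and (a) gives the third.
\end{proof}

\begin{lemma}\label{lemExp}
For all $a,A>0$, the integral $\int e^{a|\nabla M[f]|}\,dx$ is bounded
uniformly over $\|f\|_{L^3}\le A$.
\end{lemma}

\begin{proof}
This is Trudinger's limiting Sobolev inequality \cite{T} for
$g=\nabla M[f]$, which has mean zero and satisfies
$\|\nabla g\|_{L^3}\le CA$. We recall the argument. On the period cube $Q$
one has $|g(x)|\le C\int_Q|x-y|^{-2}|\nabla g(y)|\,dy$ almost everywhere
\cite[Lemma 7.16]{GT}. If $p\ge3$ and $\frac1r=\frac23+\frac1p$, then
$3-2r=3r/p$, so $\int_{Q-Q}|z|^{-2r}dz\le Cp$. Young's inequality gives
$\|g\|_{L^p}\le CAp^{1/r}\le CAp^{2/3}$. It remains to expand the
exponential and to note that $\sum_p(CaAp^{2/3})^p/p!<\infty$, because
$p!\ge(p/e)^p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
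There are three steps.

\smallskip\noindent{\bf Existence.}
Put $A=\|\theta_0\|_{L^3}$, and let $\theta^n(0)$ be the mollification of
$\theta_0$ at scale $1/n$. Successively on the intervals
$[\frac jn,\frac{j+1}n]$, solve
\begin{equation}\label{scheme}
\partial_t\theta^n+\nabla\cdot(\theta^nu^n)=0,\qquad
u^n(t)=M\big[\theta^n(\lfloor nt\rfloor/n)\big].
\end{equation}
Each step transports a smooth function by a known field that is smooth,
divergence free and independent of time. So $\theta^n$ exists for all time,
is smooth in $x$, has mean zero, and satisfies
$\|\theta^n(t)\|_{L^q}\le\|\theta_0\|_{L^q}$ for all $q\ge1$. By
Lemma~\ref{lemM},
\[
\|\partial_t\theta^n\|_{H^{-1}}\le\|\theta^nu^n\|_{L^2}\le CA^2 .
\]
By (b) and the Arzel\`a--Ascoli theorem, a subsequence converges in
$H^{-1}$, locally uniformly in time, to some $\theta$. For each $t$ we then
have $\theta^n(t)\rightharpoonup\theta(t)$ in $L^3$ and, by
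Lemma~\ref{lemM}, $u^n(t)\to M[\theta(t)]$ in $L^6$. Thus the fluxes
$\theta^nu^n$, which are uniformly bounded in $L^2$, converge weakly to
$\theta M[\theta]$ at each time. Dominated convergence gives \eqref{weak},
and weak lower semicontinuity gives
\begin{equation}\label{decrease}
\|\theta(t)\|_{L^q}\le\|\theta_0\|_{L^q},\qquad t\ge0,\quad 1\le q\le3.
\end{equation}

\smallskip\noindent{\bf Uniqueness.}
Let $\theta_1,\theta_2$ be weak solutions on $[0,T]$ with the same datum,
and now let $A$ bound both of their $L^3$ norms. Set
\[
w=\theta_1-\theta_2,\qquad \phi=(-\Delta)^{-1}w,\qquad u=M[\theta_1],\qquad
E=\|w\|_{H^{-1}}^2=\|\nabla\phi\|_{L^2}^2 .
\]
The two fluxes differ by $wu+\theta_2M[w]$. By \eqref{weak}, $E$ is
Lipschitz, $E(0)=0$, and for almost every $t$
\begin{equation}\label{energy}
\tfrac12E'=\int w\,u\cdot\nabla\phi+\int\theta_2\,M[w]\cdot\nabla\phi .
\end{equation}
By Lemma~\ref{lemM}, the second integral is at most
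\[
\|\theta_2\|_{L^3}\|M[w]\|_{L^6}\|\nabla\phi\|_{L^2}\le CAE.
\]
In the first we write $w=-\Delta\phi$ and integrate by parts, which is
allowed because $\phi\in H^2$ and $u\in W^{1,3}\cap L^\infty$. Since
$\int u\cdot\nabla|\nabla\phi|^2=0$,
\[
\int w\,u\cdot\nabla\phi
=\sum_{i,j}\int\partial_iu_j\,\partial_i\phi\,\partial_j\phi
\le\int|\nabla u|\,|\nabla\phi|^2 .
\]
Let $a=2T+1$ and $\lambda>0$. As $z\le e^{az}$ for all real $z$, we have
$|\nabla u|\le\lambda+e^{a(|\nabla u|-\lambda)}$. Hence
\[
\int|\nabla u|\,|\nabla\phi|^2
\le\lambda E+e^{-a\lambda}\,\big\|e^{a|\nabla u|}\big\|_{L^{3/2}}
\|\nabla\phi\|_{L^6}^2
\le\lambda E+Ke^{-a\lambda}.
\]
Here $K$ is independent of $t$ and $\lambda$, by Lemma~\ref{lemExp} and the
bound $\|\nabla\phi\|_{L^6}\le C\|w\|_{L^2}\le CA$. We have shown that
$E'\le2(\lambda+CA)E+2Ke^{-a\lambda}$, so Gronwall's inequality gives
\[
E(t)\le2KT\,e^{2(\lambda+CA)T-a\lambda}=2KT\,e^{2CAT}e^{-\lambda},
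\qquad 0\le t\le T.
\]
Letting $\lambda\to\infty$, we obtain $\theta_1=\theta_2$.

\smallskip\noindent{\bf Continuity.}
Fix $T>0$. The flux is quadratic, so $t\mapsto-\theta(T-t)$ satisfies
\eqref{weak} with datum $-\theta(T)$. By uniqueness it is the solution
constructed above from that datum, and so it obeys \eqref{decrease}. This
says that $\|\theta_0\|_{L^q}\le\|\theta(T)\|_{L^q}$, so equality holds in
\eqref{decrease}. Thus $\theta$ is weakly continuous in $L^3$ with constant
norm, and (c) gives $\theta\in BC([0,\infty);L^3)$. Finally,
$u=M[\theta]\in BC([0,\infty);W^{2,3})$ by Lemma~\ref{lemM}.
\end{proof}

The main theorem is now proved. The same approximations also propagate
regularity.

\begin{proof}[\bf Proof of Theorem~\ref{reg}]
Let $S^n(t)$ be the solution operator of the linear equation
$\partial_tf+u^n\cdot\nabla f=0$, with $u^n$ as in \eqref{scheme}. It is an
isometry of $L^3$, and $\theta^n(t)=S^n(t)\theta^n(0)$. Fix $T>0$. We claim
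that for each integer $1\le\ell\le\lceil s\rceil$, the operators $S^n(t)$
are bounded on $W^{\ell,3}$, uniformly in $n$ and $t\le T$.

Since $W^{s,3}\subset L^q$ for some $3<q<\infty$, Lemma~\ref{lemM} and (a)
give $\|\nabla u^n\|_{L^\infty}\le L:=C_s\|\theta_0\|_{W^{s,3}}$.
Differentiating the equation once, we find
\begin{equation}\label{grad}
\|\nabla f(t)\|_{L^3}\le e^{Lt}\|\nabla f(0)\|_{L^3},
\end{equation}
which settles $\ell=1$. Let $\ell\ge2$. The claim for $\ell-1<s$ bounds
$\theta^n$ in $W^{\ell-1,3}$, and hence $u^n$ in $W^{\ell+1,3}$. The
transport equation for $D^\ell f$ has source terms of the form
$D^ju^n\,D^{\ell+1-j}f$ with $1\le j\le\ell$. If $j<\ell$, the first factor
is bounded in $W^{2,3}\subset L^\infty$. If $j=\ell$, we estimate both
factors in $W^{1,3}\subset L^6$. So the source has $L^3$ norm at most
$C\|f\|_{W^{\ell,3}}$, and Gronwall's inequality proves the claim.

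By interpolation between $L^3$ and $W^{\lceil s\rceil,3}$, the operators
$S^n(t)$ are uniformly bounded on $W^{s,3}$. (For fractional $s$, use the
complex method for Bessel potential spaces and the real method for
Slobodeckij spaces.) Therefore the weak limit $\theta(t)$ lies in
$W^{s,3}$. For $s=1$, \eqref{grad} gives \eqref{growth} in the limit.
\end{proof}

\section{The thermally diffusive case $\ek>0$}

Let $G(t)=e^{\ek t\Delta}$. A \emph{mild solution} is a function $\theta$,
bounded in $L^3$ on bounded time intervals, such that
\begin{equation}\label{mild}
\theta(t)=G(t)\theta_0-B(\theta,\theta)(t),\qquad
B(f,g)(t)=\int_0^tG(t-\tau)\nabla\cdot(fM[g])\,d\tau .
\end{equation}
In this section constants may depend on $\ek$ and on the exponents. We use
the usual heat kernel bounds: for $s\ge0$, $1<q\le p<\infty$ and $0<t\le1$,
\begin{equation}\label{heat}
\|G(t)f\|_{W^{s,p}}+t^{\frac12}\|\nabla G(t)f\|_{W^{s,p}}
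\le Ct^{-\frac s2-\frac32(\frac1q-\frac1p)}\|f\|_{L^q}.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{diff}]
Lemma~\ref{lemM} gives $\|fM[g]\|_{L^3}\le C\|f\|_{L^3}\|g\|_{L^3}$. Hence,
for $T\le1$, the bilinear map $B$ has norm at most $C\sqrt T$ on
$L^\infty(0,T;L^3)$. This gives uniqueness. By contraction it also gives a
solution $\theta\in C([0,T];L^3)$, where $T$ depends only on an upper bound
for $\|\theta_0\|_{L^3}$.

For $s\ge0$, multiplication by an $H^{s+2}$ function is bounded on $H^s$,
so $\|fM[f]\|_{H^s}\le C\|f\|_{H^s}^2$. Restart \eqref{mild} at time
$t-\delta$, where $0<\delta\le\min(t,1)$. Since $(t-\tau)^{-3/4}$ is
integrable, \eqref{heat} gives
\begin{equation}\label{boot}
\|\theta(t)\|_{H^{s+1/2}}\le C_\delta(R+R^2),\qquad
R=\sup_{t-\delta\le\tau\le t}\|\theta(\tau)\|_{H^s}.
\end{equation}
By iteration from $s=0$, and by the equation, $\theta$ is smooth for $t>0$.
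Multiplying \eqref{MG} by $|\theta|\theta$ and by $\theta$, we obtain
\begin{equation}\label{balance}
\|\theta(t)\|_{L^3}\le\|\theta_0\|_{L^3},\qquad
\|\theta(t)\|_{L^2}^2+2\ek\int_0^t\|\nabla\theta\|_{L^2}^2\,d\tau
=\|\theta_0\|_{L^2}^2 .
\end{equation}
The first relation makes the solution global. The second, with Poincar\'e's
inequality, gives exponential decay in $L^2$. Then \eqref{boot} with
$\delta=1$ gives exponential decay in every Sobolev norm.

It remains to bound the weighted norm for $t\le1$. Let
$\gamma=\frac12-\frac3{2p}\in(0,\frac12)$, and allow $C$ to depend on
$\|\theta_0\|_{L^3}$. Since $u$ is bounded, two applications of
\eqref{heat} to \eqref{mild} give
\begin{align*}
\|\theta(t)\|_{L^p}&\le Ct^{-\gamma}
+C\int_0^t(t-\tau)^{-\frac12-\gamma}\,d\tau\le Ct^{-\gamma},\\
\|\theta(t)\|_{W^{s,p}}&\le Ct^{-\frac s2-\gamma}
+C\int_0^t(t-\tau)^{-\frac{1+s}2}\tau^{-\gamma}\,d\tau
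\le Ct^{-\frac s2-\gamma}.\qedhere
\end{align*}
\end{proof}

\section{Convergence as $\ek\to0$}

\begin{proof}[\bf Proof of Theorem~\ref{limit}]
The function $\theta^{\ek}$ satisfies \eqref{weak} with the additional flux
$-\ek\nabla\theta^{\ek}$. By \eqref{balance}, this flux has norm at most
$\ek^{1/2}\|\theta_0\|_{L^2}$ in $L^2(0,\infty;L^2)$. So for $\ek\le1$ the
family $\theta^{\ek}$ is bounded in $L^3$ and equicontinuous in time with
values in $H^{-1}$. As in the existence step of Section~4, every sequence
$\ek\to0$ has a subsequence along which $\theta^{\ek}$ converges, weakly in
$L^3$ at each time, to a solution of \eqref{weak}. That solution is
$\theta$ by uniqueness, so the whole family converges. Since
\[
\|\theta^{\ek}(t)\|_{L^3}\le\|\theta_0\|_{L^3}=\|\theta(t)\|_{L^3},
\]
the convergence is strong by (c). Finally, \eqref{balance} and
Theorem~\ref{main} give
\[
2\ek\int_0^t\|\nabla\theta^{\ek}\|_{L^2}^2\,d\tau
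=\|\theta_0\|_{L^2}^2-\|\theta^{\ek}(t)\|_{L^2}^2
\longrightarrow\|\theta_0\|_{L^2}^2-\|\theta(t)\|_{L^2}^2=0.\qedhere
\]
\end{proof}

\end{document}
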